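# On the optimal product measure bounds for the contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which Bernoulli product measures dominate, or are dominated by, the upper invariant measure of the contact process on $\mathbb Z^d$. Liggett and Steif asked whether a product measure of small density dominates it when the infection rate is close to critical. We show that the answer is no. In every dimension, for the nearest-neighbour process and for the spread-out process of any range, the optimal dominating density jumps at the critical point from zero to at least an absolute constant. For the process with range $R$ and rate $\lambda>1$, we prove that the optimal lower and upper densities converge to $1-e^{1-1/\lambda}/\lambda$ and $e^{-1/\lambda}$ as $R\to\infty$. This answers both parts of a question of Ráth and Valesin in the negative, and shows that the size of the jump tends to $1/e$.

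## 1 Introduction

### 1.1 Nearest-neighbour and spread-out contact processes

Let $d\ge1$, and let $B(n)$ be the $\ell^\infty$-ball of radius $n$ around the origin of $\mathbb Z^d$. We treat two families of processes together.

- In the *nearest-neighbour* case we put $\mathcal N=\{x:|x|_1=1\}$ and $R=1$.
- In the *spread-out* case with range $R\in\mathbb N$ we put $\mathcal N=B(R)$.

A choice of $d$ and $\mathcal N$ will be called a *model*. We write $D=|\mathcal N|$ and $J(x,y)=D^{-1}\mathbf 1[y-x\in\mathcal N]$. In the contact process with infection rate $\lambda$, an infected site $x$ recovers at rate one and infects each site $y$ at rate $\lambda J(x,y)$.

Started with all sites infected, the process converges in law to the *upper invariant measure* $\mu_\lambda$, whose density we denote by $\rho(\lambda)$. There is a critical value $\lambda_c\in[1,\infty)$ such that $\rho(\lambda)=0$ for $\lambda<\lambda_c$ and $\rho(\lambda)>0$ for $\lambda>\lambda_c$; see [Li99]. For the spread-out process we add $R$ to the notation when needed.

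In the nearest-neighbour case, $\rho(\lambda)\to0$ as $\lambda\searrow\lambda_c$ [BG90]. In the spread-out case, [BDS89] gives
$$\lim_{R\to\infty}\lambda_c(R)=1,\qquad \lim_{R\to\infty}\rho(\lambda,R)=1-\frac1\lambda\quad(\lambda>1).\tag{1.1}$$

### 1.2 Domination of the upper invariant measure

Let $\pi_p$ be the Bernoulli product measure with density $p$, and let $\preceq$ denote stochastic domination. We are interested in the two optimal densities
$$p_-(\lambda):=\sup\{p:\pi_p\preceq\mu_\lambda\},\qquad p_+(\lambda):=\inf\{p:\mu_\lambda\preceq\pi_p\}.$$
Both vanish for $\lambda<\lambda_c$. For $\lambda>\lambda_c$ it is known that
$$0<p_-(\lambda)\le\rho(\lambda)\le p_+(\lambda)\le\frac{\lambda}{1+\lambda}.\tag{1.2}$$
The first inequality is due to Liggett and Steif [LS06]. The last is an observation of Bethuelsen, recorded in [RV22, Remark 1.5]: a site is healthy if its most recent mark in the graphical construction is a recovery.

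We address the following two questions.

**Question 1.1** ([LS06, Section 6, Question 1]). *Does $p_+(\lambda)$ tend to zero as $\lambda\searrow\lambda_c$?*

**Question 1.2** ([RV22, Question 1.4]). *For fixed $\lambda>1$, do (i) $p_-(\lambda,R)$ and (ii) $p_+(\lambda,R)$ tend to $1-1/\lambda$ as $R\to\infty$?*

Both are motivated by percolation. Let $\lambda_p$ be the threshold for site percolation of the infected set under $\mu_\lambda$, and let $p_c$ be the threshold for Bernoulli site percolation. A positive answer to the first question would give $\lambda_c<\lambda_p$. A positive answer to the second would imply the main theorem of [RV22], that $\lambda_p(R)\to1/(1-p_c)$.

Our first result answers Question 1.1 negatively for every model.

**Theorem 1.3** (Jump at the critical point).

*(i) There is an absolute constant $c_*>0$ such that $p_+(\lambda)\ge c_*$ for every model and every $\lambda>\lambda_c$.*

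*(ii) Given $\lambda_0\ge1$ and $\varepsilon>0$, there is $D_0$ such that $p_+(\lambda)\ge e^{-1/\lambda_0-\varepsilon}$ for every model with $D\ge D_0$ and every $\lambda\ge\lambda_0$ with $\lambda>\lambda_c$.*

Our second result identifies both limits in Question 1.2. Put
$$\phi(\lambda):=\log\lambda-1+\frac1\lambda .$$

**Theorem 1.4** (Optimal densities). *For the spread-out contact process on $\mathbb Z^d$, $d\ge1$, and any $\lambda>1$,*
$$\lim_{R\to\infty}p_-(\lambda,R)=1-e^{-\phi(\lambda)}=1-\frac{e^{1-1/\lambda}}{\lambda},\qquad \lim_{R\to\infty}p_+(\lambda,R)=e^{-1/\lambda}.$$
*Moreover, $p_-(\lambda)\le1-e^{-\phi(\lambda)}$ holds for every model.*

**Corollary 1.5.** *Both parts of Question 1.2 have a negative answer for every $\lambda>1$, and*
$$\lim_{R\to\infty}\ \lim_{\lambda\searrow\lambda_c(R)}p_+(\lambda,R)=\frac1e .$$

Indeed, $1-e^{-\phi(\lambda)}<1-1/\lambda<e^{-1/\lambda}$. For the double limit, Theorem 1.3(ii) with $\lambda_0=1$ gives the lower bound. The upper bound follows from Theorem 1.4, (1.1) and the monotonicity of $p_+$ in $\lambda$.

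The constants can be guessed from the contact process on a complete graph with $N$ vertices. In its metastable state, the number of healthy vertices is approximately Poisson with mean $N/\lambda$; see [KL89, AD98]. This variable equals $0$ with probability $e^{-N/\lambda}$, and equals $N$ with probability about $e^{-N\phi(\lambda)}$. Theorem 1.4 says that in infinite volume these two extreme events are asymptotically the only obstructions to domination.

**Remark 1.6.** We do not settle whether $\lambda_c<\lambda_p$ for the nearest-neighbour process, which is [LS06, Section 6, Question 2]. Theorem 1.3 shows that in high dimensions this cannot be proved by domination by a product measure: $p_+\ge1/e-o(1)$ throughout the supercritical phase, while $p_c\to0$ as $d\to\infty$.

We mention some related work. The inequality $\lambda_c<\lambda_p$ is proved in [RV22] for large $R$, and by Fernley and Jacob [FJ26] on regular trees. Space-time versions of the first inequality in (1.2) are studied in [vdBB18], and conditional probabilities under $\mu_\lambda$ in [BF25]. To our knowledge, no lower bound on $p_+$ better than $\rho$ was previously available.

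### 1.3 Ideas and structure of proof

If $\mu_\lambda\preceq\pi_p$, then a finite set $A$ is fully infected with probability at most $p^{|A|}$. To prove Theorem 1.3, we let a single infected site split repeatedly along a binary tree, so as to infect a Cantor-like set with $2^N$ points. The first site costs a factor $\rho(\lambda)$, which may be tiny but is paid only once. A split at distance $n$ costs a power of $n$, uniformly in $\lambda>\lambda_c$, so the total cost per leaf is bounded. For part (ii), each leaf then fills a box, and we estimate the cost of this by a change of measure.

The bound $p_-\le1-e^{-\phi}$ comes from the stationarity equation for the event that a set is healthy. This equation is also used in [LS06, Proposition 2.1]; here we average it over a random set.

For the two remaining bounds we compare the process with a block model. In a large cell of blocks, a rearrangement inequality shows that the Lyapunov functions of the complete graph still apply. We pass from cells to the whole lattice in two different ways.

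- For $p_-$ we use a contour argument. Paths in neighbouring cells are joined by many independent attempts, in the spirit of [Mo93].
- For $p_+$ we prove Lemma 6.1, which turns joint tail bounds for a finitely dependent field into domination with only a constant loss. It builds on the sprinkling idea of Liggett, Schonmann and Stacey [LSS97] (see also [RS23]). Their theorem uses only marginal probabilities, and would lose a constant factor in the exponent.

Section 2 collects notation and known facts. Theorem 1.3 is proved in Section 3, and the last statement of Theorem 1.4 in Section 4. Section 5 treats the block model, Section 6 contains the domination lemma, and Section 7 completes the proof of Theorem 1.4.

## 2 Basic notation

### 2.1 Sets and configurations

We write $|x|$ for the $\ell^\infty$-norm of a vector and $|A|$ for the cardinality of a set. A configuration is identified with its set of infected sites. A random field on $\mathbb Z^d$ is *$L$-dependent* if its restrictions to any two sets at distance greater than $L$ are independent.

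### 2.2 Graphical construction and duality

We use the usual graphical construction [Li99, Part I, Section 1], with recovery marks of rate $1$ and arrows from $x$ to $y$ of rate $\lambda J(x,y)$. The process started from $A$ is denoted by $\xi^A_t$. We abbreviate $\xi^0_t=\xi_t^{\{0\}}$ and $\tau_t(y)=\mathbb P(y\in\xi_t^0)$. By self-duality,
$$\mu_\lambda(\xi\cap A=\varnothing)=\mathbb P(\xi^A_t=\varnothing\text{ for some }t).\tag{2.1}$$
In particular, the process started from $A$ survives with probability at most $|A|\rho(\lambda)$.

Events that are increasing in the arrows and decreasing in the recovery marks are positively correlated (Harris' inequality). Running the stationary process for a time $t$, we obtain for finite sets $A,F$ that
$$\mu_\lambda(A+F\subset\xi)\ge\mu_\lambda(A\subset\xi)\,\mathbb P(F\subset\xi^0_t)^{|A|}.\tag{2.2}$$

### 2.3 The downward FKG property

A measure is *downward FKG* if, for every finite $W$, it is positively associated when conditioned on $\xi\cap W=\varnothing$. By [vdBHK06], the upper invariant measure of the contact process on any graph has this property. The next result is written out in [LS06] for $d\le2$, and the proof given there applies in all dimensions.

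**Theorem 2.1** ([LS06, Theorems 1.2 and 4.1]). *A translation invariant, downward FKG measure $\mu$ dominates $\pi_p$ if and only if $\mu(\xi\cap[0,n)^d=\varnothing)\le(1-p)^{n^d}$ for all $n$.*

By positive association and subadditivity, the limit
$$\Phi:=-\lim_{n\to\infty}n^{-d}\log\mu_\lambda(\xi\cap[0,n)^d=\varnothing)$$
exists and equals the infimum of the sequence. Theorem 2.1 therefore gives
$$p_-(\lambda)=1-e^{-\Phi}.\tag{2.3}$$

## 3 Dominating product measures have large density

Theorem 1.3 follows from the next two results.

**Proposition 3.1** (The first infection is free). *Let $\lambda>\lambda_c$. For all $n\ge R$, $\Lambda\subset B(n)$ and $t\ge0$,*
$$p_+(\lambda)^{|\Lambda|}\ge(40n)^{-6d}\,\mathbb P(\Lambda\subset\xi^0_t).$$

**Lemma 3.2** (Filling a box). *Fix $\lambda\ge1$ and $\varepsilon>0$. For every model with $D$ large enough, the box $\Lambda=B(RD^3)$ satisfies*
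$$\sup_{t\ge0}\mathbb P(\Lambda\subset\xi_t^0)\ge e^{-(1/\lambda+\varepsilon)|\Lambda|}.$$

We deduce the theorem first, and prove these statements afterwards.

*Proof of Theorem 1.3.* For (ii), apply Lemma 3.2 with rate $\lambda_0$ and error $\varepsilon/2$. By monotonicity its conclusion also holds at any rate $\lambda\ge\lambda_0$. Since $d,R\le D$ and $|\Lambda|\ge D^3$, Proposition 3.1 gives
$$\log p_+(\lambda)\ge-\frac1{\lambda_0}-\frac\varepsilon2-\frac{6\log(40D^4)}{D^2}.$$
This proves (ii).

Since $\lambda_c\ge1$, part (ii) with $\lambda_0=1$ proves (i) for all but finitely many models. For each of the remaining ones, Proposition 3.1 with $\Lambda=\{0\}$ and $t=0$ gives $p_+\ge(40R)^{-6d}$. $\square$

### 3.1 Splitting along a binary tree

**Lemma 3.3** (Long jumps have polynomial cost). *Let $\lambda>\lambda_c$ and $n\ge R$. There exist $T>0$ and $y\in\mathbb Z^d$ with $n<|y|\le3n$ and $\tau_T(y)\ge(10n)^{-3d}$.*

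*Proof of Proposition 3.1.* For $k\ge0$, let $(T_k,y_k)$ be given by Lemma 3.3 at scale $4^kn$. Fix $N$ and put
$$A_N=\{0\},\qquad A_k=A_{k+1}+\{y_k,-y_k\}\quad(0\le k<N).$$
Consider two sums $\sum_{j<N}\pm y_j$ whose signs last differ at index $k$. Their distance is at least
$$2|y_k|-2\sum_{j<k}|y_j|>2\cdot4^kn-2(4^k-1)n=2n.$$
Hence $|A_k|=2^{N-k}$ and $|A_0+\Lambda|=2^N|\Lambda|$.

By symmetry and Harris' inequality, $\mathbb P(\{y_k,-y_k\}\subset\xi^0_{T_k})\ge(10\cdot4^kn)^{-6d}$. If $\mu_\lambda\preceq\pi_p$, then repeated use of (2.2) gives
$$p^{2^N|\Lambda|}\ge\mu_\lambda(A_0+\Lambda\subset\xi)\ge\rho(\lambda)\,\mathbb P(\Lambda\subset\xi_t^0)^{2^N}\prod_{k<N}(10\cdot4^kn)^{-3d\,2^{N-k}}.$$
Take the $2^N$-th root and let $N\to\infty$. The factor $\rho(\lambda)>0$ disappears, and the product converges to $(40n)^{-6d}$. $\square$

*Proof of Lemma 3.3.* Let $\sigma$ be the first time at which $\xi^0_t\not\subset B(n)$, and let $q=\mathbb P(\sigma<\infty)$. On $\{\sigma=\infty\}$ the process dies out almost surely, and at time $\sigma$ it has at most $|B(n)|+1$ infected sites. The strong Markov property gives $\rho\le q(|B(n)|+1)\rho$, so $q\ge(4n)^{-d}$.

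The law of $\sigma$ has no atoms on $[0,\infty)$, so we can choose $T$ with $\mathbb P(\sigma\le T)=q/2$. On $\{T<\sigma<\infty\}$, the set $\xi^0_s$ is a non-empty subset of $B(n)$ for all $s\le T$. Thus
$$\sum_{w\in B(n)}\tau_s(w)\ge q/2,\qquad 0\le s\le T.$$

Let $z$ be the site infected at time $\sigma$, so that $n<|z|\le2n$. For each $w\in B(n)$, at least one of $z+w$ and $z-w$ has norm in $(n,3n]$. As $\tau_s(w)=\tau_s(-w)$, it follows that
$$\sum_{n<|y|\le3n}\tau_s(y-z)\ge q/4,\qquad 0\le s\le T.$$
Applying the strong Markov property at $\sigma$, and keeping only the descendants of $z$, we get $\sum_{n<|y|\le3n}\tau_T(y)\ge q^2/8$. This sum has at most $(7n)^d$ terms, and $8(4n)^{2d}(7n)^d\le(10n)^{3d}$. $\square$

### 3.2 Filling a box

*Proof of Lemma 3.2.* Put $n=RD^3$. All $o(\cdot)$ terms refer to $D\to\infty$ and are uniform over models.

*Step 1: planting seeds.* Let $\bar{\mathcal N}=\mathcal N\cup\{0\}$. The translates of $\bar{\mathcal N}$ by a suitable lattice partition $\mathbb Z^d$. We take the lattice $(2R+1)\mathbb Z^d$ in the spread-out case, and $\{x:\sum_i ix_i\equiv0 \bmod 2d+1\}$ in the nearest-neighbour case. Let $S$ be the set of lattice points $s$ for which $s+\bar{\mathcal N}$ meets $\Lambda$, and call them *seeds*. For large $D$,
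$$|S|\le|B(n+2R)|/D\le2|\Lambda|/D.$$

Consider the graph whose steps are the elements of $\mathcal N$. From a seed $s\ne0$, move into $\Lambda$ in at most one step. Take three steps towards $0$ along a geodesic in $\Lambda$, stopping at $0$ if it is reached. Then move to the seed whose translate of $\bar{\mathcal N}$ contains the current site. In at most five steps we have reached a seed that is strictly closer to $0$.

Consequently $S$ is contained in a tree rooted at $0$ with at most $10|\Lambda|/D$ vertices and depth at most $10D^4$. Divide $[0,1]$ into $10D^4$ equal intervals. Require that the tree carries no recovery marks in $[0,1]$, and that each edge at depth $j$ carries an arrow pointing away from the root in the $j$-th interval. This shows that
$$\mathbb P(S\subset\xi_1^0)\ge(20eD^5)^{-10|\Lambda|/D}=e^{-o(|\Lambda|)}.\tag{3.1}$$

*Step 2: a tilted process.* Let $P$ be the law of the contact process restricted to $\Lambda\cup S$ and started from $S$. Fix $\eta\in(0,1)$, and for $u\in[0,1]$ put
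$$a=\lambda u(1-u),\qquad\beta=\max(a,u)+\eta,\qquad\delta=\min(a,u).$$
Let $u(t)$ solve $u'=\beta-\delta$ with $u(0)=0$. It reaches $1$ at a time $t_1\le1/\eta$.

Define a law $Q$ as follows. The seeds stay infected. The sites of $\Lambda\setminus S$ start healthy and flip independently, becoming infected at rate $\beta/(1-u)$ and recovering at rate $\delta/u$. Each of them is then infected at time $t$ with probability $u(t)$.

Write $\Psi(v,w)=v\log(v/w)-v+w$ and $U_x=\sum_{y\ne x}J(x,y)\xi(y)$. Under $Q$, the variable $U_x$ is positive and independent of $\xi(x)$ for each $x\in\Lambda\setminus S$. For $t<t_1$, the relative entropy of $Q$ with respect to $P$ on $[0,t]$ equals
$$\mathcal H_t=\int_0^t\Big(|S|+\sum_{x\in\Lambda\setminus S}\big[E_Q\Psi(\beta,\lambda(1-u)U_x)+\Psi(\delta,u)\big]\Big)\,\mathrm ds.$$
Here
$$\Psi(\beta,\lambda(1-u)U_x)=\Psi(\beta,a)+\beta\log(u/U_x)+\lambda(1-u)(U_x-u).$$
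After taking expectations and summing over $x$, the last term contributes at most $\lambda|S|$.

To bound the middle term, let $m_x$ be the number of neighbours of $x$ in $\Lambda\cup S$, other than $x$ itself. One of them is a seed, so $DU_x$ dominates $1+\mathrm{Bin}(m_x-1,u)$. The reciprocal of the latter variable has mean at most $1/(m_xu)$. By Jensen's inequality, $E_Q\log(u/U_x)\le\log(D/m_x)$. We have $m_x\ge D-1$ on $B(n-R)$, and the remaining sites form a fraction at most $D^{-2}$ of $\Lambda$. Since $\beta\le\lambda+1$, we conclude that
$$\mathcal H_t\le|\Lambda|\int_0^{t_1}\big[\Psi(\beta,a)+\Psi(\delta,u)\big]\,\mathrm ds+o(|\Lambda|).$$

*Step 3: the cost of the path.* We have
$$\Psi(\beta,a)+\Psi(\delta,u)=(\beta-\delta)\log\frac\beta a+\delta\log\Big(1+\frac{\eta}{\max(a,u)}\Big)-\eta\le u'\log\frac\beta a.$$
The integral above is therefore at most $\int_0^1\log(\beta/a)\,\mathrm du$. As $\eta\searrow0$, this decreases to
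$$\int_0^1\log^+\frac1{\lambda(1-u)}\,\mathrm du=\frac1\lambda.$$
We fix $\eta$ so that it is at most $1/\lambda+\varepsilon/2$.

For $E=\{\Lambda\subset\xi_t\}$, the entropy inequality gives $Q(E)\log(1/P(E))\le\mathcal H_t+\log2$. Also $Q(E)\to1$ as $t\nearrow t_1$. Together with (3.1), monotonicity and the Markov property, this proves the lemma. $\square$

## 4 Dominated product measures have small density

By (2.3), the last statement of Theorem 1.4 is equivalent to the following.

**Proposition 4.1** (Cost of a healthy box). *For every model and every $\lambda>1$ we have $\Phi\le\phi(\lambda)$.*

*Proof.* For finite $W$, put $F(W)=\mu_\lambda(\xi\cap W=\varnothing)$ and
$$v(x,W)=F(W\setminus\{x\})/F(W\cup\{x\}).$$
This ratio does not depend on whether $x\in W$. By the downward FKG property it is decreasing in $W$, and by (1.2) it lies in $[1,1+\lambda]$.

In equilibrium, the event $\{\xi\cap W=\varnothing\}$ is entered and left at equal rates. Dividing this identity by $F(W)$, we get
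$$\sum_{x\in W}(v(x,W)-1)=\lambda\sum_{x\in W}\sum_{y\notin W}J(x,y)\Big(1-\frac1{v(y,W)}\Big).\tag{4.1}$$

Let $\Lambda=[0,n)^d$, and let $W$ contain each site of $\Lambda$ independently with probability $s\in(0,1)$. Put $V(s)=|\Lambda|^{-1}\sum_{x\in\Lambda}\mathbb E\,v(x,W)$. The left-hand side of (4.1) has expectation $s|\Lambda|(V-1)$.

For distinct $x,y\in\Lambda$, the monotonicity of $v$ gives
$$\mathbb E\big[\mathbf 1[x\in W,\,y\notin W]\,(1-1/v(y,W))\big]\le s(1-s)\,\mathbb E[1-1/v(y,W)].$$
The terms of (4.1) with $y\notin\Lambda$ contribute at most $s|\Lambda|\varepsilon_n$ in expectation, where $\varepsilon_n\to0$ does not depend on $s$. By Jensen's inequality,
$$V-1\le\lambda(1-s)(1-1/V)+\varepsilon_n.$$
Thus $(V-1)(V-\lambda(1-s))\le(1+\lambda)\varepsilon_n$, and so
$$V(s)\le\max(1,\lambda(1-s))+\sqrt{(1+\lambda)\varepsilon_n}.$$

Finally, by Russo's formula and Jensen's inequality,
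$$\frac{\mathrm d}{\mathrm ds}\mathbb E[-\log F(W)]=\sum_{x\in\Lambda}\mathbb E\log v(x,W)\le|\Lambda|\log V(s).$$
Integrating and letting $n\to\infty$ yields $\Phi\le\int_0^1\log^+(\lambda(1-s))\,\mathrm ds=\phi(\lambda)$. $\square$

## 5 The block model

### 5.1 Comparison with the spread-out process

Partition $\mathbb Z^d$ into *blocks* $mb+[0,m)^d$, indexed by $b\in\mathbb Z^d$, and put $M=m^d$. For $h\in\mathbb N$, let
$$\mathsf J(b,b')=(2h+1)^{-d}\,\mathbf 1[|b-b'|\le h].$$

**Definition 5.1** (Block model). *The block model with parameters $(\lambda,h,M)$ is the contact process with recovery rate one in which a site of block $b$ infects a site of block $b'$ at rate $\lambda\mathsf J(b,b')/M$.*

The numbers $n_b$ of infected sites in the blocks form a Markov process. The number $n_b$ decreases by one at rate $n_b$, and increases by one at rate $\lambda(1-n_b/M)(\mathsf Jn)_b$.

**Claim 5.2** (Comparison). *Given $\lambda^-<\lambda<\lambda^+$, there is $H\ge2$ such that the following holds for all large $R$, with $m=\lfloor R/H\rfloor$. The infection rates of the spread-out process lie between those of the block models $(\lambda^-,H-1,M)$ and $(\lambda^+,H+1,M)$.*

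*Proof.* Sites in blocks at distance at most $H-1$ are within distance $R$. Once $m\ge H$, sites within distance $R$ lie in blocks at distance at most $H+1$. It remains to note that $M/D\to(2H)^{-d}$ as $R\to\infty$, and to take $H$ large. $\square$

For the rest of this section we fix $\lambda>1$ and $h$.

### 5.2 A rearrangement inequality

Let $\ell>2h$ and $K\ge2\ell$. A *cell* is a translate of the set of blocks $C=\{1,\dots,K\}^d$. The *core* of $C$ is $\{\ell,\dots,K+1-\ell\}^d$. Define
$$g_b=\prod_{i=1}^d\varphi(b_i),\qquad\varphi(j)=\Big(\min\Big\{1,\frac j\ell,\frac{K+1-j}\ell\Big\}\Big)_+ .$$
Then $g$ is positive exactly on $C$ and equals one on the core. A similar cutoff appears in [RV22, Section 3.2].

Put $\kappa=(1-2h/\ell)^d$. We claim that $\mathsf Jg\ge\kappa g$, which it suffices to check in one coordinate. Where $\varphi(j)\ge1/2$, use that $\varphi$ is $1/\ell$-Lipschitz. Where $0<\varphi(j)<1/2$, use that $\varphi$ is convex on $[j-h,j+h]$.

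**Lemma 5.3** (Rearrangement). *Let $c>0$, let $x\ge0$ be a function vanishing outside $C$, and put $w_b=(cg_b-x_b)_+$. Then*
$$\sum_b(\mathsf Jx)_b\,w_b\ge\kappa\sum_bx_bw_b.$$

*Proof.* On $C$ write $x_b=g_bu_b$, so that $w_b=g_b(c-u_b)_+$. The weights $\mathsf J(b,b')g_bg_{b'}$ are symmetric and $u\mapsto(c-u)_+$ is decreasing. Symmetrizing in $b$ and $b'$ shows that
$$\sum_{b,b'\in C}\mathsf J(b,b')g_bg_{b'}(u_{b'}-u_b)(c-u_b)_+\ge0.$$
Hence $\sum_b(\mathsf Jx)_bw_b\ge\sum_b(\mathsf Jg)_bu_bw_b\ge\kappa\sum_bx_bw_b$. $\square$

### 5.3 A cell with healthy surroundings

**Lemma 5.4** (Extinction in a cell). *For every $\varepsilon>0$ there is $K$ such that the following holds for all large $M$ and all $t\ge0$. The block model restricted to $C$ and started fully infected is extinct at time $t$ with probability at most $(1+t)e^{-(\phi(\lambda)-\varepsilon)MK^d}$.*

*Proof.* Take $0<c'<c<\lambda-1$, and then $\ell$ so large that $\kappa(\lambda-c)>1$. For $b\in C$ define
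$$w_b(j)=\Big(cg_b-\frac{\lambda j}M\Big)_+,\qquad r_b(j)=\min\Big\{1,\frac{\lambda-cg_b}{\lambda(1-j/M)}\Big\},\qquad F(n)=\prod_{b\in C}\prod_{0\le j<n_b}r_b(j).$$
These satisfy
$$\lambda(1-j/M)(1-r_b(j))=w_b(j),\qquad 1/r_b(j)-1\le w_b(j)/(\lambda-c).$$

Let $\mathcal L$ be the generator of the counts, and abbreviate $w_b=w_b(n_b)$. Using $w_b(n_b-1)\le w_b+\lambda/M$ and Lemma 5.3, we obtain
$$\frac{\mathcal LF}F\le\sum_b\frac{n_bw_b(n_b-1)}{\lambda-c}-\sum_b(\mathsf Jn)_bw_b\le-\eta\sum_b(\mathsf Jn)_bw_b+\frac\lambda M\sum_bn_b,\tag{5.1}$$
where $\eta=1-1/(\kappa(\lambda-c))>0$.

Call $b\in C$ *light* if $\lambda n_b/M\le c'g_b$. A light block has $w_b\ge(c-c')\ell^{-d}$. If some block is light, then
$$\sum_b(\mathsf Jn)_bw_b\ge\eta'\sum_bn_b$$
for some $\eta'>0$ independent of $M$. Indeed, if all blocks are light, this follows from $(\mathsf Jn)_b\ge\mathsf J(b,b)n_b$. Otherwise a light block is adjacent to a block $b'$ with $n_{b'}\ge c'\ell^{-d}M/\lambda$, while $\sum_bn_b\le K^dM$. So for large $M$ we have $\mathcal LF\le0$ whenever some block is light.

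If no block is light, then
$$F\le F_*:=\prod_{b\in\text{core}}\ \prod_{0\le j\le c'M/\lambda}r_b(j),$$
and (5.1) gives $\mathcal LF\le\lambda K^dF_*$. The initial state has no light block, and $F=1$ at the empty state. By Dynkin's formula, the extinction probability is at most $(1+\lambda K^dt)F_*$. Finally,
$$\lim_{M\to\infty}\frac{-\log F_*}{MK^d}\ge\Big(1-\frac{2\ell}K\Big)^d\int_0^{c'/\lambda}\log\frac{\lambda(1-u)}{\lambda-c}\,\mathrm du.$$
The right-hand side exceeds $\phi(\lambda)-\varepsilon$ if $c'$ and $c$ are close to $\lambda-1$ and $K$ is then taken large. $\square$

### 5.4 A cell with infected surroundings

Write $\Theta_p(j)=\mathbb P(\mathrm{Bin}(M,p)\ge j)$.

**Lemma 5.5** (Upper tails in a cell). *Let $c\in(0,1)$ and $p_0=e^{-c/\lambda}$. There is $\ell$ such that the following holds for every $K\ge2\ell$ and all large $M$. Consider the stationary block model in $C$, with all sites outside $C$ permanently infected. For every set $S$ of core blocks and all $0\le j_b\le M$,*
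$$\mathbb P(n_b\ge j_b\text{ for all }b\in S)\le\prod_{b\in S}M^2\,\Theta_{p_0}(j_b).$$

*Proof.* Let $k_b=M-n_b$, which vanishes outside $C$. It increases at rate $M-k_b$ and decreases at rate $\lambda k_b(1-(\mathsf Jk)_b/M)$. Put
$$\alpha_b=\frac{cg_bM}\lambda,\qquad f_b(k)=\prod_{j>k}\max\Big\{1,\frac{\alpha_b}j\Big\},\qquad F=\prod_{b\in C}f_b(k_b),$$
and let $w_b=(cg_b-\lambda k_b/M)_+$.

Decreases of $k_b$ contribute at most $(M-(\mathsf Jk)_b)w_b$ to $\mathcal LF/F$. Increases contribute
$$-(M-k_b)\frac{(w_b-\lambda/M)_+}{cg_b}\le-\frac{(M-k_b)w_b}c+\frac\lambda c.$$
By Lemma 5.3,
$$\frac{\mathcal LF}F\le\sum_bw_b\Big[(1-\kappa)k_b-\Big(\frac1c-1\Big)(M-k_b)\Big]+\frac{\lambda K^d}c.$$
If $w_b>0$, then $k_b\le M/\lambda$. Since $\lambda>1$, we can choose $\ell$ so that the bracket is at most $-\eta M$ for such $b$, with $\eta>0$. Thus
$$\mathcal LF/F\le-\eta M\sum_bw_b+C_1,$$
where $C_1$, like $C_2$ and $C_3$ below, does not depend on $M$.

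It follows that $\mathcal LF\le-F$ unless $\alpha_b-k_b\le C_2$ for all $b$. In that case $F\le2$ for large $M$. Hence $\mathcal LF\le-F+C_3$ everywhere, and stationarity gives $\mathbb EF\le C_3\le M$.

For a core block, let $Z$ be Poisson with mean $\alpha=cM/\lambda$. For large $M$,
$$\frac1{f_b(k)}=\frac{\mathbb P(Z=k\wedge\lfloor\alpha\rfloor)}{\mathbb P(Z=\lfloor\alpha\rfloor)}\le M\,\mathbb P(Z\le k)\le M\,\Theta_{p_0}(M-k).$$
For the last step, throw $Z$ balls into $M$ urns: the number of empty urns is $\mathrm{Bin}(M,p_0)$ and is at least $M-Z$. Each $f_b$ is decreasing and at least one, so Markov's inequality for $F$ finishes the proof. $\square$

## 6 From joint tail bounds to stochastic domination

**Lemma 6.1** (Domination with constant loss). *Let $\Delta=(2L+1)^d$ and $\delta=(2^{\Delta+1}e\Delta)^{-1}$. Let $I\subset\mathbb N$ be finite, and let $y:I\to(0,1)$ satisfy $\sum_{j\in I}y(j)\le1/4$. Let $(W_b)_{b\in\mathbb Z^d}$ be an $L$-dependent field with values in $\{0\}\cup I$ such that*
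$$\mathbb P(W_b=j_b\text{ for all }b\in S)\le\prod_{b\in S}\delta\,y(j_b)\tag{6.1}$$
*for all finite $S$ and all $j_b\in I$. Then $W$ is stochastically dominated by the i.i.d. field that takes each value $j\in I$ with probability $2y(j)$ and is zero otherwise.*

*Proof.* Put $y(0)=1-\sum_{j\in I}y(j)$. Let $Y$ be an i.i.d. field with marginal law $y$, independent of $W$, and let $Z=\max(W,Y)$. We show by induction on $|A|$ that for every finite $A$ and every pattern $z_A$, the event $\{Z_A=z_A\}$ has positive probability and
$$\mathbb P(W_b=j\mid Z_A=z_A)\le y(j),\qquad b\notin A,\ j\in I.\tag{6.2}$$
This implies $\mathbb P(Z_b\ge j\mid Z_A=z_A)\le\sum_{i\ge j}2y(i)$ for $j\ge1$, and the lemma then follows by coupling one site at a time.

The case $A=\varnothing$ follows from (6.1). Assume the claim for all proper subsets of $A$. We first show that for any $A'\subset A$,
$$\mathbb P(Z_A=z_A)\ge2^{-|A\setminus A'|}\,\mathbb P(Z_{A'}=z_{A'})\prod_{a\in A\setminus A'}y(z_a).\tag{6.3}$$
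To see this, require $Y_a=z_a$ and $W_a=0$ on $A\setminus A'$, and impose the conditions $W_a=0$ one by one. For the law of $W$, conditioning on $W_a=0$ is the same as conditioning on $Z_a=0$. By the induction hypothesis, each condition therefore holds with conditional probability at least $1/2$.

Now consider the event $\{W_b=j,\ Z_A=z_A\}$. Call $a\in A$ *active* if $W_a=z_a\ne0$. Let $\Gamma$ be the component of $b$ in the set consisting of $b$ and the active sites, where sites within distance $L$ are adjacent. Let $\partial$ be the set of sites of $A\setminus\Gamma$ within distance $L$ of $\Gamma$, and let $A'=A\setminus(\Gamma\cup\partial)$.

The sites of $\partial$ are not active, so $Y_a=z_a$ on $\partial$. For a fixed value of $\Gamma$, the variables $W_\Gamma$, $Y_\partial$ and $Z_{A'}$ are independent. By (6.1), this value of $\Gamma$ contributes at most
$$\delta^{|\Gamma|}y(j)\,\mathbb P(Z_{A'}=z_{A'})\prod_{a\in A\setminus A'}y(z_a)\le y(j)\,(2^\Delta\delta)^{|\Gamma|}\,\mathbb P(Z_A=z_A).$$
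Here we used (6.3) and $|A\setminus A'|\le\Delta|\Gamma|$. There are at most $(e\Delta)^k$ connected sets of size $k$ containing $b$. Summing over $\Gamma$ gives (6.2). $\square$

## 7 Proof of Theorem 1.4

It remains to prove two statements about the block model. In both, $\lambda>1$ and $h$ are fixed.

**Proposition 7.1** (Extinction in the block model). *For every $\varepsilon>0$ there is $K$ such that, for all large $M$,*
$$\limsup_{n\to\infty}\frac{\log\mathbb P\big(\text{the process started from the blocks }\{1,\dots,nK\}^d\text{ dies out}\big)}{M(nK)^d}\le-\phi(\lambda)+\varepsilon.$$

**Proposition 7.2** (Domination of the block model). *If $p\in(e^{-1/\lambda},1)$ and $M$ is large, the upper invariant measure of the block model is dominated by $\pi_p$.*

*Proof of Theorem 1.4.* Take $1<\lambda^-<\lambda<\lambda^+$ and apply Claim 5.2. By (2.1) and Proposition 7.1, $\liminf_R\Phi\ge\phi(\lambda^-)$. By Proposition 7.2, $\limsup_Rp_+\le e^{-1/\lambda^+}$. Now let $\lambda^\pm\to\lambda$. The matching bounds are Proposition 4.1 and Theorem 1.3(ii), where the latter applies because $\lambda>\lambda_c(R)$ for large $R$. We conclude by (2.3). $\square$

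### 7.1 Lower bound on the dominated density

*Proof of Proposition 7.1.* We may assume $\varepsilon<\phi(\lambda)$. Choose $\lambda_1\in(1,\lambda)$ with $\phi(\lambda_1)>\phi(\lambda)-\varepsilon/4$. Take $K$ from Lemma 5.4 for rate $\lambda_1$ and error $\varepsilon/4$.

Split the arrows into three independent families: *basic* arrows with rate parameter $\lambda_1$, and *even* and *odd* arrows with rate parameter $(\lambda-\lambda_1)/2$ each. We allow arrows from a site to itself, which have no effect. We first work in the tube formed by the cells $C_i=C+iKe_1$, $i\in\mathbb Z$.

*Step 1: good sites.* Let $\tau$ be a power of $M$, to be fixed below. Call a unit time interval with integer endpoints *usable* for a cell if each block of the cell contains a site with no recovery mark during that interval. For $k\ge0$, let $G_{i,k}$ be the event that

- some infection path using basic arrows stays in $C_i$ throughout $[k\tau,(k+2)\tau]$, and
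- at most $\tau/4$ of the unit intervals in $[k\tau,(k+2)\tau]$ are not usable for $C_i$.

A given interval fails to be usable with probability at most $K^d(1-e^{-1})^M$, independently of the others. So for large $M$,
$$\mathbb P(G_{i,k}^c)\le(1+2\tau)e^{-(\phi(\lambda)-\varepsilon/2)MK^d}+e^{-\tau}.\tag{7.1}$$
On $G_{i,k}$, select such a path $\gamma_{i,k}$ by a rule that depends only on the basic arrows and recovery marks.

Condition on all basic arrows and recovery marks. Suppose that $G_{i,k}$ and $G_{i',k+1}$ hold, where $i'\in\{i,i+1\}$. At least $\tau/2$ unit intervals in $[(k+1)\tau,(k+2)\tau]$ are usable for both cells. In each of them, choose a recovery-free site in every block of $C_i\cup C_{i'}$, and call it the *hub* of the block. Using only arrows with the parity of $i$, we ask for the following.

1. In the first third of the interval, an arrow leads from the current position of $\gamma_{i,k}$ to the hub of its block.
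2. In the second third, successive arrows between hubs follow, twice, a fixed closed walk through adjacent blocks that visits all blocks.
3. In the last third, an arrow leads to the current position of $\gamma_{i',k+1}$ from the hub of its block.

If all three occur, an infection path leads from $\gamma_{i,k}$ to $\gamma_{i',k+1}$, and we say that the two paths are *linked*.

The number of arrows required is bounded in terms of $K$ and $d$, and each has rate of order $1/M$. An attempt therefore succeeds with probability at least $M^{-s}$, for some integer $s=s(K,d)$ and all large $M$. Fix $\tau=M^{s+3}$. Then all attempts fail with probability at most $e^{-M^3/2}$.

Call $(i,k)$ *good* if $G_{i,k}$ holds and $\gamma_{i,k}$ is linked to $\gamma_{i',k+1}$ for each $i'\in\{i,i+1\}$ for which $G_{i',k+1}$ holds. Otherwise call it *bad*.

Different sites $(i,k)$ use disjoint collections of even or odd arrows, so their linking failures are conditionally independent. The events $G_{i,k}$ are independent over any set $\Sigma$ of sites that contains no two vertical neighbours. For such $\Sigma$ and large $M$, (7.1) gives
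$$\mathbb P(\text{all sites of }\Sigma\text{ are bad})\le q^{|\Sigma|},\qquad q:=e^{-(\phi(\lambda)-3\varepsilon/4)MK^d}.\tag{7.2}$$

*Step 2: contours.* We adapt the contour argument of [D84], keeping track of the columns that a contour crosses. Let $\mathcal R$ consist of $\{1,\dots,n\}\times\{-1\}$ and all sites reachable from this set through good sites by the steps $(0,1)$ and $(1,1)$. If $\mathcal R$ is infinite, then the process restricted to the tube and started from $C_1\cup\dots\cup C_{n+1}$ survives.

Suppose that $\mathcal R$ is finite. It is connected in the triangular lattice with steps $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. Its outer boundary is a cycle in the dual hexagonal lattice, passing between $(1,-1)$ and $(1,-2)$. There are at most $2^N$ such cycles of length $N$.

Each edge of the cycle separates some $x\in\mathcal R$ from an outside site $x+v$. If $v$ is $(0,1)$ or $(1,1)$, then $x+v$ is bad. The directions $v$ and $-v$ occur equally often. Consecutive edges are not parallel, so at most half of the edges have $v=\pm(1,0)$. Hence the cycle determines at least $N/8$ distinct bad sites. These include a site in each of the columns $1,\dots,n$, namely the one above the highest enclosed site.

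In each column, keep the sites of the more frequent parity. This leaves at least $\max(n,N/16)$ bad sites, no two of them vertical neighbours. By (7.2), for large $M$,
$$\mathbb P(\mathcal R\text{ is finite})\le\sum_{N\ge1}2^Nq^{\max(n,N/16)}\le3(2^{16}q)^n.$$

A cube of $(n+1)^d$ cells meets $(n+1)^{d-1}$ disjoint tubes, and the processes restricted to these tubes are independent. The process started from the cube thus dies out with probability at most $[3(2^{16}q)^n]^{(n+1)^{d-1}}$. Since $2^{16}\le e^{\varepsilon MK^d/4}$ for large $M$, the proposition follows. $\square$

### 7.2 Upper bound on the dominating density

*Proof of Proposition 7.2.* Both measures are invariant under permutations within blocks. Given the counts, the infected sets in the blocks are therefore independent uniform subsets, under either measure. So it suffices to dominate the counts by i.i.d. $\mathrm{Bin}(M,p)$ variables.

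*Step 1: parameters.* Choose $c<1$ and $p_1$ with $p_0=e^{-c/\lambda}<p_1<p$, and put $j_0=\lceil p_1M\rceil$. The likelihood ratio of two binomial laws is monotone, so there is $\gamma>0$, independent of $M$, with
$$\Theta_{p_0}(j)\le e^{-2\gamma M}\Theta_{p_1}(j),\qquad j\ge j_0.\tag{7.3}$$
Choose $\varepsilon\in(0,1)$ with $p_0^{-2\varepsilon}\le e^\gamma$. Take $\ell$ from Lemma 5.5, and $K\ge2\ell$ with $(1-2\ell/K)^d\ge1-\varepsilon$. Since $p_1>1-1/\lambda$, we can choose $T$ so large that
$$p_2:=1-\frac{1-e^{-(1+\lambda p_1)T}}{1+\lambda p_1}<p_1.$$
Put $j_1=\lfloor p_2M\rfloor$. From now on $M$ is large in terms of all these constants.

*Step 2: a finitely dependent upper bound.* We use the following monotone construction, for all times in $\mathbb R$. Each site carries recovery marks of rate $1$, and infection marks of rate $\lambda$ with independent uniform labels in $[0,1]$. An infection mark at a site of block $b$ takes effect if its label is at most $(\mathsf Jn)_b/M$. Let $n_b(t)$ be the counts of the upper stationary process.

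There are $K^d$ shifts of the partition of the blocks into cells. For each cell of each partition, use the same marks to build the stationary process with permanently infected surroundings. This process is an increasing function of the marks in its cell, and it dominates the upper stationary process there. Let $X_b(t)\ge n_b(t)$ be the minimum of its count in block $b$ over all $K^d$ partitions.

Call $b$ *crowded* if $X_{b'}(t)\ge j_0$ for some $t\in[-T,0]$ and some $b'$ with $|b'-b|\le h$. Put
$$W_b=\begin{cases}\max(X_b(0),j_0)&\text{if }b\text{ is crowded},\\0&\text{otherwise.}\end{cases}$$
Then $W_b$ is an increasing function of the marks in the blocks within distance $K+h$ of $b$. In particular, $W$ is $L$-dependent with $L=2(K+h)$.

*Step 3: joint tails.* Fix a finite set $S$ and levels $j_0\le j_b\le M$. Let $E=\{W_b\ge j_b\text{ for all }b\in S\}$ and $S'=\{b\in S:j_b>j_0\}$.

In a uniformly chosen partition, each block lies in a core with probability at least $1-\varepsilon$. Hence, for some partition, the core blocks carry a fraction at least $1-\varepsilon$ of the sum $\sum_{b\in S'}-\log\Theta_{p_0}(j_b)$. The cells of this partition are independent, so Lemma 5.5 gives
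$$\mathbb P(E)\le\prod_{b\in S'}M^2\,\Theta_{p_0}(j_b)^{1-\varepsilon}.\tag{7.4}$$

Next, consider a core block of a stationary cell process. If its count reaches $j_0$ during $[-T,0]$, then either the count is at least $j_0$ at time $0$, or it jumps from $j_0$ to $j_0-1$ during this interval. By Lemma 5.5, this has probability at most $(1+TM)M^2\Theta_{p_0}(j_0)$. Every block is a core block in some partition, so (7.3) shows that a block is crowded with probability at most $e^{-\gamma M}$. By $L$-dependence,
$$\mathbb P(E)\le e^{-\gamma M|S|/(2L+1)^d}.\tag{7.5}$$

Take the geometric mean of (7.4) and (7.5) with weights $1-\varepsilon$ and $\varepsilon$. Since $\Theta_{p_0}(j)\ge p_0^M$, the choice of $\varepsilon$ and (7.3) give $\Theta_{p_0}(j)^{(1-\varepsilon)^2}\le e^{-\gamma M}\Theta_{p_1}(j)$ for $j\ge j_0$. Also $\Theta_{p_1}(j_0)\ge1/3$. Thus, for some $\gamma'>0$ independent of $M$,
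$$\mathbb P(E)\le\prod_{b\in S}e^{-\gamma'M}\Theta_{p_1}(j_b).\tag{7.6}$$

*Step 4: blocks that are not crowded.* The dominating binomial variables can be small, so we also have to control low counts. Put $\zeta(x)=0$ if $x$ has a recovery mark in $[-T,0]$ that is not followed, before time $0$, by an infection mark with label at most $p_1$. Otherwise put $\zeta(x)=1$.

These variables are i.i.d. Bernoulli($p_2$), and are increasing in the marks. Let $A_b$ be their sum over block $b$. Put $A'_b=A_b$ if $A_b\le j_1$, and $A'_b=j_0$ otherwise.

If $b$ is not crowded, then marks in $b$ with label above $p_1$ have no effect during $[-T,0]$. In that case $n_b(0)\le\min(A_b,j_0)$. In all cases, therefore,
$$n_b(0)\le\max(A'_b,W_b).\tag{7.7}$$

Condition on the field $A'$. The marks in different blocks remain independent, so $W$ remains $L$-dependent. By Harris' inequality, applied one site at a time, $\mathbb P(E\mid\zeta)$ is increasing in $\zeta$. By symmetry it is a function of the counts $(A_b)$, and hence an increasing one.

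It follows that $\mathbb P(E\mid A')$ is at most the probability of $E$ given that $A_b>j_1$ for all blocks on which $E$ depends. There are at most $(L+1)^d|S|$ such blocks, and $\mathbb P(A_b>j_1)\ge1/3$. So
$$\mathbb P(E\mid A')\le3^{(L+1)^d|S|}\,\mathbb P(E).$$
By (7.6), condition (6.1) holds under the conditional law, with $I=\{j_0,\dots,M\}$ and $y(j)=\Theta_{p_1}(j)/(4M)$.

*Step 5: conclusion.* By Lemma 6.1 and (7.7), the counts are dominated by the i.i.d. variables $V_b=\max(A'_b,Y_b)$. Here $Y$ is independent of $A'$, takes values in $\{0\}\cup I$, and satisfies $\mathbb P(Y_b\ge j)\le\Theta_{p_1}(j)/2$ for $j\in I$. It remains to compare $V_b$ with $\mathrm{Bin}(M,p)$.

For $j>j_0$, we have $\mathbb P(V_b\ge j)\le\Theta_{p_1}(j)\le\Theta_p(j)$. For $0\le i<j_0$,
$$\mathbb P(V_b\le i)\ge\tfrac12\,\mathbb P(A_b\le i\wedge j_1)\ge\mathbb P(\mathrm{Bin}(M,p)\le i).$$
If $i\le j_1$, the last inequality holds because the likelihood ratio of $\mathrm{Bin}(M,p_2)$ to $\mathrm{Bin}(M,p)$ is exponentially large on $[0,j_1]$. If $j_1<i<j_0$, it holds because the middle term tends to $1/4$, while the last term tends to zero uniformly in $i$, as $p_1<p$.

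Thus $V_b\preceq\mathrm{Bin}(M,p)$. This proves Proposition 7.2, and with it Theorem 1.4. $\square$
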